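\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand\rk{\medskip\noindent{\sc Remark.} }

\begin{document}

\title[Incomplete designs]{A short existence proof for incomplete pairwise balanced designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dukes and Lamken that an incomplete pairwise balanced design IPBD$((v;w),K)$ exists whenever $v$ is large, the divisibility conditions hold, and $v>(\min K-1+\epsilon)w$. Wilson's passage from large index to index one is applied directly to a graph with a hole. This yields both an example in every admissible congruence class and designs whose hole is nearly as large as possible. Transversal designs then finish the proof. No resolvable designs are used, and no earlier result on incomplete designs is assumed.
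\end{abstract}

\maketitle

\section{Introduction}

\subsection{Designs and divisibility}

Let $K$ be a nonempty set of integers, each at least $2$. A graph is \emph{decomposable} if its edges can be partitioned into cliques, called \emph{blocks}, whose sizes lie in $K$. Such a decomposition of the complete graph on $v$ points is a \emph{pairwise balanced design} PBD$(v,K)$. Throughout, we write
$$k=\min K,\qquad \alpha=\gcd\{j-1:j\in K\},\qquad \beta=\gcd\{j(j-1):j\in K\}.$$
Note that $\alpha\mid\beta$ and that $\beta$ is even. Call a graph \emph{divisible} if $\alpha$ divides each of its degrees and $\beta$ divides their sum. Each block has these two properties, so every decomposable graph is divisible. Wilson established the converse for large complete graphs.

\begin{thm}[Wilson, \cite{W3}]\label{wilson}
If $v$ is sufficiently large, $\alpha\mid v-1$ and $\beta\mid v(v-1)$, then a PBD$(v,K)$ exists.
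\end{thm}

\subsection{Designs with a hole}

Let $v>w\ge1$. Delete from the complete graph on $v$ points all edges inside a set of $w$ points, the \emph{hole}. A decomposition of the remaining graph is an \emph{incomplete pairwise balanced design} IPBD$((v;w),K)$. This graph is divisible exactly when
\begin{align}
v\equiv w&\equiv 1 \pmod{\alpha},\label{local}\\
v(v-1)&\equiv w(w-1)\pmod{\beta}.\label{global}
\end{align}
We then call $(v,w)$ \emph{admissible}. Admissibility depends only on $v$ and $w$ modulo $\beta$. A point outside the hole lies in at least $w$ blocks, so the inequality $v\ge(k-1)w+1$ is also necessary.

Dukes, Lamken and Ling \cite{DLL} showed that these conditions come close to being sufficient when $K=\{k\}$. For general $K$, Dukes and van Bommel \cite{DvB} treated fixed $w$, and also ratios $v/w$ above a larger constant depending on $K$. The full result, conjectured in \cite{DvB}, is as follows.

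\begin{thm}[Dukes and Lamken, \cite{DL}]\label{main}
For every $K$ and every $\epsilon>0$ there is a $v_0=v_0(K,\epsilon)$ such that an IPBD$((v;w),K)$ exists for all admissible $(v,w)$ with $v\ge v_0$ and $v>(k-1+\epsilon)w$.
\end{thm}

The proof in \cite{DL}, the only one we know, has two hard parts. To reach every congruence class, it combines resolvable designs with incomplete group divisible designs, whose parameters are found one prime at a time. To approach the ratio $k-1$, it builds class-uniformly resolvable designs from resolvable graph decompositions and Dirichlet's theorem, and then tunes two weightings until their holes have equal size. It also quotes the fixed-hole theorem of \cite{DvB}. As noted in \cite{DL}, the general decomposition theorems of \cite{GKLO,Keevash} offer another approach for one block size, but further work is needed to apply them.

The purpose of this note is to replace both hard parts by one elementary statement, Proposition~\ref{inflate}. Roughly, it says that a graph with a hole which meets the necessary conditions becomes decomposable when each point is replaced by $Q$ points, for $Q$ a suitable prime power. Taking $Q\equiv1$ to a given modulus preserves congruence classes. Every $Q$ preserves the relative size of the hole, and two coprime values of $Q$ remove the unwanted common factor from the orders obtained. Besides Theorem~\ref{wilson}, we quote only the standard existence theorems for transversal designs and uniform group divisible designs, both of which are also used in \cite{DL}.

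The tools are not new. The route in Section~3, from signed decompositions through large index to index one, is Wilson's \cite{W3}; see \cite{GJ,Wsigned} for signed designs, \cite{LW} for an edge-colored version, and \cite{Mohacsy} for a related treatment of uniform designs with large groups. Lemma~\ref{sparse} and the nesting of holes in Section~4 are from \cite{DLL,DvB}, and the last step of Section~5 follows \cite{DLL,DL}. Our contribution is to apply Wilson's method to the graph with the hole itself, and to combine two inflations as in Lemma~\ref{abc}.

\subsection{Outline}

Section~2 states the quoted theorems and two standard constructions. Section~3 proves the inflation result. In Section~4 we use it to find, for each hole size, a design in every admissible congruence class. In Section~5 we use it again to obtain large holes, and we deduce Theorem~\ref{main}.

\section{Preliminaries on group divisible designs}

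Some finite subset of $K$ contains $k$ and has the same $\alpha$ and $\beta$. We may therefore assume that $K$ is finite, and we put $\ell=\max K$.

Write $[a_1,\dots,a_r]$ for the complete multipartite graph with parts of sizes $a_1,\dots,a_r$. Here $g^u$ stands for $u$ parts of size $g$, and parts of size $0$ are ignored. A decomposition of such a graph is a \emph{group divisible design}, and the parts are its \emph{groups}. For example, an IPBD$((n+w;w),K)$ is a decomposition of $[1^n,w]$. A \emph{transversal design} TD$(r,m)$ is a partition of the edges of $[m^r]$ into cliques of size $r$.

\begin{thm}[Chowla, Erd\H{o}s and Straus, \cite{CES}]\label{td}
For each $r\ge2$, a TD$(r,m)$ exists once $m$ is sufficiently large.
\end{thm}

\begin{thm}[Draganova, \cite{Draganova}, and Liu, \cite{Liu}]\label{uniform}
Fix $g\ge1$. If $u$ is sufficiently large, $\alpha\mid g(u-1)$ and $\beta\mid g^2u(u-1)$, then $[g^u]$ is decomposable.
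\end{thm}

We need the following case of Wilson's fundamental construction \cite{ConsUses}. Repeated summands are allowed.

\begin{lemma}[Weighting]\label{weight}
Let $S$ and $T$ be sets of nonnegative integers such that $[g^t,s,s']$ is decomposable for all $s\in S$ and $s'\in T$. Suppose a TD$(t+2,m)$ exists. If $b$ is a sum of $m$ elements of $S$ and $c$ is a sum of $m$ elements of $T$, then $[(gm)^t,b,c]$ is decomposable.
\end{lemma}

\begin{proof}
Replace each point of the transversal design by a set of new points. These sets have size $g$ in the first $t$ groups, and their sizes in the last two groups are the summands of $b$ and of $c$, respectively. Each block becomes a graph $[g^t,s,s']$, and these graphs partition the edges of $[(gm)^t,b,c]$. Decompose each of them.
\end{proof}

\begin{lemma}[Filling]\label{fill}
If $[a_1,\dots,a_r,c]$ is decomposable and an IPBD$((a_i+z;z),K)$ exists for each $i$, then so does an IPBD$((a_1+\dots+a_r+c+z;c+z),K)$.
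\end{lemma}

\begin{proof}
Adjoin a set $Z$ of $z$ points. For each $i$, place an incomplete design with hole $Z$ on the union of $Z$ and the $i$th group. The pairs left uncovered are those inside the union of $Z$ and the last group.
\end{proof}

\section{Inflated designs}

\subsection{Decompositions of large index}

Let $G$ be a graph with edge set $E$. We identify each subgraph, including $G$ itself, with the indicator vector of its edges in $\Z^E$. A \emph{$K$-clique} is a clique of $G$ with size in $K$. A \emph{decomposition of index $\lambda$} is a list of $K$-cliques, with repetition allowed, whose sum is $\lambda G$. We begin by allowing negative multiplicities.

\begin{lemma}\label{signed}
A divisible complete multipartite graph $G$ with at least $\ell+2$ parts is an integer combination of its $K$-cliques.
\end{lemma}

\begin{proof}
We work in the quotient of $\Z^E$ by the subgroup generated by the $K$-cliques, and must show that $G=0$ there.

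Let $y,y'$ be distinct common neighbors of distinct vertices $x,x'$. Choose a clique $C$ of size $k-2$ in parts containing none of these four vertices. The alternating sum of the four $k$-cliques $Cxy$, $Cx'y$, $Cx'y'$, $Cxy'$ gives
$$xy-x'y+x'y'-xy'=0.$$
Thus $xy-x'y$ does not depend on the common neighbor $y$. Fix a vertex $o$, and define $\psi(x)=xy-oy$ for any common neighbor $y$ of $x$ and $o$. In particular $\psi(o)=0$. Since $x$, $x'$ and $o$ have a common neighbor, we get $xy-x'y=\psi(x)-\psi(x')$ for any two edges $xy$ and $x'y$. So $xy-\psi(x)-\psi(y)$ takes the same value on any two edges that meet. As $G$ is connected, there is an element $\kappa$ with
\begin{equation}\label{edge}
xy=\psi(x)+\psi(y)+\kappa\qquad\text{for every edge }xy.
\end{equation}

Let $j\in K$. Summing (\ref{edge}) over a clique $B$ of size $j$ gives
\begin{equation}\label{clique}
(j-1)\sum_{x\in B}\psi(x)+\binom j2\kappa=0.
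\end{equation}
Given a vertex $x$, choose a clique $C$ of size $j-1$ in parts containing neither $x$ nor $o$. Comparing (\ref{clique}) for $Cx$ and $Co$ shows that $(j-1)\psi(x)=0$. This holds for all $x$, so (\ref{clique}) reduces to $\binom j2\kappa=0$. Taking greatest common divisors over $j\in K$, we find $\alpha\psi(x)=0$ and $(\beta/2)\kappa=0$. Now (\ref{edge}) and divisibility give
\[G=\sum_x\deg(x)\psi(x)+|E|\,\kappa=0.\qedhere\]
\end{proof}

The size of the hole enters when we remove the negative multiplicities.

\begin{lemma}\label{index}
Let $G=[g^u,h]$ be divisible, where $g\ge1$, $h\ge0$, $u\ge\ell+2$ and $g(u-1)>(k-2)h$. Then $G$ has a decomposition of index $\lambda$ for all sufficiently large $\lambda$.
\end{lemma}

\begin{proof}
Let $W$ be the part of size $h$. Write $G=I+O$, where $I$ consists of the $g^2\binom u2$ edges avoiding $W$ and $O$ consists of the $guh$ edges meeting $W$. The automorphisms preserving $W$ are transitive on each of these two edge sets. Hence the sum of all $k$-cliques avoiding $W$ is a positive multiple of $I$. A $k$-clique meeting $W$ has $k-1$ edges in $O$ and $\binom{k-1}2$ in $I$, so the sum of all such cliques is a positive multiple of
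$$J=O+\rho I,\qquad\text{where }\ \rho=\frac{k-2}{2}\cdot\frac{guh}{g^2\binom u2}=\frac{(k-2)h}{g(u-1)}<1.$$
(If $h=0$, then $J=0$.) By the same symmetry, the sum $\Sigma$ of all $K$-cliques equals $\mu I+\nu J$ for some rationals $\mu,\nu$. For any rational $\delta$ we have
$$G=\delta\Sigma+(1-\rho-\delta\mu)I+(1-\delta\nu)J,$$
and all three coefficients are positive when $\delta>0$ is small. Clearing denominators gives $DG=\sum_B p_BB$, where $B$ runs over all $K$-cliques, and $D$ and every $p_B$ are positive integers.

By Lemma~\ref{signed}, we also have $G=\sum_B s_BB$ with integers $s_B$. Write $\lambda=iD+r$ with $0\le r<D$. Then $\lambda G=\sum_B(ip_B+rs_B)B$, and these coefficients are nonnegative once $i$ is large.
\end{proof}

\subsection{Reduction to index one}

The \emph{inflation} of $G$ by $Q$ is obtained by replacing each vertex with $Q$ independent vertices and each edge with a complete bipartite graph. The next lemma is Wilson's linear algebraic construction \cite{W3}, stated for an arbitrary graph. We include a proof.

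\begin{lemma}\label{lift}
Let $q$ be a prime. If a graph $G$ on $p$ vertices has a decomposition of index $q$, then its inflation by $q^d$ is decomposable for every $d\ge2p$.
\end{lemma}

\begin{proof}
Number the vertices $1,\dots,p$. Let $F$ be the field of order $q^d$, and let $\tau:F\to\F_q$ be a nonzero linear functional.

Choose distinct $\theta_1,\dots,\theta_p\in F$ in turn so that, for each $j$, the elements $1/(\theta_j-\theta_i)$ with $i<j$ are linearly independent over $\F_q$. This is possible because each nontrivial equation $\sum_{i<j}c_i/(X-\theta_i)=0$ with coefficients in $\F_q$ has fewer than $p$ solutions, so fewer than $pq^p\le q^d$ values are excluded at each step. For $\mu\ne0$ the map $\xi\mapsto\tau(\mu\xi)$ is nonzero. It follows that, for each $j$, the functionals $\xi\mapsto\tau(\xi/(\theta_j-\theta_i))$ with $i<j$ are linearly independent.

For each edge $ij$ with $i<j$, let $f_{ij}$ be a bijection from the $q$ blocks containing $ij$ to $\F_q$, where repeated blocks are regarded as distinct. For each block $B$, choose elements $\xi_j(B)\in F$ for $j\in B$, in increasing order of $j$, so that
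$$\tau\left(\frac{\xi_j(B)-\xi_i(B)}{\theta_j-\theta_i}\right)=f_{ij}(B)\qquad\text{for all }i<j\text{ in }B.$$
The conditions on $\xi_j(B)$ prescribe the values of independent functionals, so they can be met.

Take $\{1,\dots,p\}\times F$ as the vertex set of the inflation, and use the blocks
$$B_{\eta,\zeta}=\{(j,\ \xi_j(B)+\theta_j\eta+\zeta):j\in B\},\qquad \eta\in\ker\tau,\quad\zeta\in F,$$
for all blocks $B$. Consider an edge joining $(i,r)$ to $(j,s)$, with $i<j$. It lies in $B_{\eta,\zeta}$ if and only if $i,j\in B$ and
$$\eta=\frac{s-r}{\theta_j-\theta_i}-\frac{\xi_j(B)-\xi_i(B)}{\theta_j-\theta_i},\qquad \zeta=r-\xi_i(B)-\theta_i\eta.$$
This $\eta$ belongs to $\ker\tau$ exactly when $f_{ij}(B)=\tau((s-r)/(\theta_j-\theta_i))$, which holds for exactly one $B$. So every edge is covered once.
\end{proof}

Together, Lemmas~\ref{index} and~\ref{lift} prove the result we need.

\begin{prop}\label{inflate}
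Let $[g^u,h]$ be divisible, where $g\ge1$, $h\ge0$, $u\ge\ell+2$ and $g(u-1)>(k-2)h$. Then $[(Qg)^u,Qh]$ is decomposable whenever $Q=q^d$, where $q$ is a sufficiently large prime and $d\ge2(gu+h)$.
\end{prop}

\section{Prescribed congruence classes}

We first treat a fixed hole when the number of points outside it is a multiple of a suitable constant. The argument is that of \cite[\S3]{DvB}, and it contains our only use of Theorem~\ref{uniform}.

\begin{lemma}\label{sparse}
There is a positive multiple $M$ of $\beta$, depending only on $K$, with the following property. For each positive $z\equiv1\pmod\alpha$, an IPBD$((a+z;z),K)$ exists for all sufficiently large multiples $a$ of $M$.
\end{lemma}

\begin{proof}
By Theorem~\ref{uniform}, we can fix a large multiple $u$ of $\beta$ such that $[\alpha^u]$ and $[\alpha^{u+1}]$ are decomposable. Put $M=\beta u$. A multiple of $M$ has the form $a=\alpha mu$ with $\beta\mid\alpha m$. When $m$ is large, a TD$(u+2,m)$ exists and $z-1$ is a sum of $m$ elements of $\{0,\alpha\}$. So Lemma~\ref{weight}, with $S=\{0,\alpha\}$ and $T=\{0\}$, decomposes $[(\alpha m)^u,z-1]$. Theorem~\ref{wilson} gives a PBD$(\alpha m+1,K)$, which is an IPBD$((\alpha m+1;1),K)$. Now apply Lemma~\ref{fill} with one new point.
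\end{proof}

All other classes are reached by a single inflation.

\begin{prop}\label{classes}
Let $(r+z,z)$ be admissible and let $N$ be a positive multiple of $M$. Then an IPBD$((b+z;z),K)$ exists for infinitely many $b\equiv r\pmod N$.
\end{prop}

\begin{proof}
Adding a multiple of $N$ to $r$, we may assume that $r\ge\ell+2$ and $r-1>(k-2)z$. Then Proposition~\ref{inflate} applies to $[1^r,z]$. Fix a large prime $q$ not dividing $N$. Infinitely many of its powers $Q$ satisfy $Q\equiv1\pmod N$, and for all large such $Q$ the graph $[Q^r,Qz]$ is decomposable.

Place a PBD$(Q,K)$, given by Theorem~\ref{wilson}, on each of the first $r$ groups. This produces an IPBD$((Q(r+z);Qz),K)$. Since $Qz-z$ is a large multiple of $M$, Lemma~\ref{sparse} gives an IPBD$((Qz;z),K)$, which we place on the hole. The result is an IPBD$((b+z;z),K)$ with $b=Q(r+z)-z\equiv r\pmod N$.
\end{proof}

\section{Recursion}

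It remains to build group divisible designs with one very large group, which will become the hole, and one group of flexible size, which will correct the congruence class. A single inflation by $Q$ makes all group sizes multiples of $Q$, so we use two.

\begin{lemma}\label{abc}
For each $\epsilon>0$ there are positive integers $g,t,x$, with $\beta\mid x$ and $t<(k-2+\epsilon)x$, having the following property. Let $b\ge g$ be a multiple of $\alpha$, and let $a$ be a multiple of $g$ that is sufficiently large in terms of $K$, $\epsilon$ and $b$. Then $[a^t,b,c]$ is decomposable for every multiple $c$ of $gx$ with $0\le c\le ax$.
\end{lemma}

\begin{proof}
Choose a multiple $x$ of $\beta$ with $\epsilon x>\ell\beta$, and put $t=(k-2)x+\ell\beta$. Consider the four graphs
$$[\alpha^u,\alpha y],\qquad u\in\{t,t+1\},\quad y\in\{0,x\}.$$
Their degrees are multiples of $\alpha$. Their degree sums $\alpha^2(u(u-1)+2uy)$ are multiples of $\beta$, because $\beta$ divides $t$ and $y$. Also $u\ge\ell\beta\ge\ell+2$ and $u-1>(k-2)y$. By Proposition~\ref{inflate}, there are powers $P$ and $Q$ of two different primes such that all four graphs become decomposable on inflation by either one. We take $P$ and $Q$ large enough that a TD$(t+2,P)$ and a TD$(t+2,Q)$ exist, and put $g=\alpha PQ$.

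The inflations by $P$ are the graphs $[(\alpha P)^t,s,s']$ with $s\in\{0,\alpha P\}$ and $s'\in\{0,\alpha Px\}$. Applying Lemma~\ref{weight} with $m=Q$, we find that $[g^t,s,s']$ is decomposable for $s\in\{0,\alpha P\}$ and $s'\in\{0,gx\}$. The same holds with $P$ and $Q$ exchanged. Hence $[g^t,s,s']$ is decomposable for all
$$s\in S=\{0,\alpha P,\alpha Q\}\qquad\text{and}\qquad s'\in T=\{0,gx\}.$$

Now write $a=gm$. Since $P$ and $Q$ are coprime and $b/\alpha\ge PQ$, we have $b=i\alpha P+j\alpha Q$ for some integers $i,j\ge0$. So $b$ is a sum of $m$ elements of $S$ as soon as $m\ge b$. Every multiple $c$ of $gx$ with $0\le c\le mgx$ is a sum of $m$ elements of $T$. For large $m$ a TD$(t+2,m)$ exists, and Lemma~\ref{weight} decomposes $[a^t,b,c]$.
\end{proof}

We can now assemble the design.

\begin{proof}[Proof of Theorem~\ref{main}]
Take $M$ from Lemma~\ref{sparse} and $g,t,x$ from Lemma~\ref{abc}, and put $N=gtM$. Let $(v,w)$ be admissible with $v>(k-1+\epsilon)w$, and put $n=v-w$. Write
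$$w=c+z,\qquad\text{where }\ gx\mid c\ \text{ and }\ 1\le z\le gx.$$
Then $c\ge0$, and $(n+z,z)$ is admissible because $\beta\mid c$.

By Proposition~\ref{classes}, an IPBD$((b+z;z),K)$ exists for some $b\ge g$ with $b\equiv n\pmod N$. Take the least such $b$. It depends only on $z$ and on $n$ modulo $N$, so the pair $(b,z)$ lies in a finite set determined by $K$ and $\epsilon$. Also $\alpha\mid b$, since $\alpha$ divides $n$ and $N$.

Put $a=(n-b)/t$, a multiple of $gM$. As $n>v(k-2+\epsilon)/(k-1+\epsilon)$ and $b$ is bounded, $a$ tends to infinity with $v$, uniformly in $w$. So, for all $v$ beyond some $v_0(K,\epsilon)$, Lemma~\ref{sparse} gives an IPBD$((a+z;z),K)$, and moreover
$$c<w<\frac{n}{k-2+\epsilon}=\frac{ta+b}{k-2+\epsilon}\le ax.$$
The last inequality uses $t<(k-2+\epsilon)x$ and the bound on $b$. After increasing $v_0$ if necessary, Lemma~\ref{abc} shows that $[a^t,b,c]$ is decomposable.

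Finally, apply Lemma~\ref{fill} with $z$ new points. We obtain an incomplete design on $ta+b+c+z=v$ points with a hole of size $c+z=w$.
\end{proof}

\rk The prime powers in Proposition~\ref{inflate} are very large, and we make no claim to improve $v_0$. For a particular $K$ and small parameters, the constructions of \cite{DL} remain the more practical ones.

\end{document}
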